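# Interference of Holon Strings and Absence of Ballistic Motion in the 2D Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole in the strongly repulsive 2D Hubbard model rearranges the spins along its path, and its motion is governed by the interference of these strings. On the square lattice this effect has been known mainly from short-time numerics. Here we prove two results in the limit of slow spins. First, for a hole released in the Heisenberg ground state of a lattice of any size, the density away from the axes falls below that of a spinless fermion by a factor exponential in the distance. Along the axes, the two densities are comparable at short times. Second, for a hole released in a paramagnet, the mean square displacement after time $\tau$ is $o(\tau^2)$. The holon thus has no ballistic component, and its Drude weight vanishes at every nonzero temperature. Any nonzero concentration of minority spins suffices, and the conclusion survives the removal of the Marshall phase.

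## I. Introduction

How a single hole moves through a Mott insulator is one of the oldest questions about the Hubbard model. At strong repulsion every hop displaces a spin, so the hole (the holon) trails a string of rearranged spins. In a saturated ferromagnet the string is invisible and the holon is free [1]. In any other background, two paths interfere only to the extent that they leave the same spins behind. Quantum gas microscopes can now release one hole and follow this process site by site [2].

Brinkman and Rice treated the problem by keeping only self-retracing paths [3]. Exact solutions exist in infinite dimensions and on Bethe lattices [4]. On the square lattice, Wang and Ho [5] studied a hole released in the antiferromagnetic (AF) ground state, where each string carries a Marshall phase [6]. They used clusters of up to $5\times5$ sites and times up to $0.8/t$. They found that interference suppresses motion away from the axes, and that the holon resembles a spinless fermion in the $\sigma tJ$ model, which lacks this phase.

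For a paramagnetic background, Monte Carlo studies over a few hopping times show the holon slowing down, but leave its long-time behavior open [7,8]. Random spins alone do not decide the matter, since in one dimension the same model is ballistic at every temperature [9]. To our knowledge, a ballistic component has not been excluded in any finite dimension above one.

In this paper we prove that the anisotropy found in Ref. [5] holds on lattices of any size, to all orders in the hopping, and grows exponentially with distance. We then prove that in a paramagnet the asymptotic velocity of the holon is exactly zero.

## II. $tJ$ model, holon density, and results

At large repulsion the Hubbard model reduces to $H_{tJ}=\mathcal T+H_J$, with $H_J=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j$. As in Ref. [5], we work at leading order in $J/t$, so that $\mathcal T$ alone drives the evolution. We set $t=1$.

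Write an up spin as a placeholder on the site of the hole. With the standard choice of fermion signs, $\mathcal T$ becomes

$$H=U_x+U_x^*+U_y+U_y^*,\tag{1}$$

where the unitary $U_x$ (or $U_y$) moves the hole one step and exchanges the spins on the two sites involved. Conjugating $H$ by the Marshall sign, $(-1)^{N_A^\downarrow}$ for one sublattice $A$, gives the hopping of the $\sigma tJ$ model.

Let $n(\mathbf R,\tau)$ be the density of a hole released at the origin. For a spinless fermion on the infinite lattice, the density at $\mathbf R=(a,b)$ is $n_0=J_a(2\tau)^2J_b(2\tau)^2$, with $J_a$ the Bessel function.

**Theorem 1.** *Take any finite rectangular lattice containing $\mathbf 0$ and $\mathbf R=(a,b)$, where $a\ge1$ and $b\ge0$. Let the spins start in any ground state $G$ of $H_J$ with the hole fixed at $\mathbf 0$.*

*(i) If $b=0$ and $0\le\tau\le1/2$, then $n\ge n_0/4$.*

*(ii) If $b\ge1$, $d=ab/(a+b)$ and $\tau^2\le d/2$, then*

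$$n(\mathbf R,\tau)\le100\,d\,e^{-d/7}\,n_0(\mathbf R,\tau).\tag{2}$$

Note that $d\ge\min(a,b)/2$.

**Theorem 2.** *On the infinite square lattice, let each spin initially be down with probability $p$, independently, where $0<p<1$. Then, in both the $tJ$ and the $\sigma tJ$ model,*

$$\lim_{\tau\to\infty}\frac1{\tau^2}\sum_{\mathbf R}|\mathbf R|^2\,n(\mathbf R,\tau)=0.\tag{3}$$

At $p=0$ this limit equals 4. The case $p=1/2$ is the spin-$\frac12$ problem of Refs. [7,8]. The Marshall sign leaves the initial ensemble unchanged, so it suffices to prove Eq. (3) for $H$.

## III. Holon strings in the AF ground state

**(III.1) A consequence of the Marshall sign.** Take $m$ disjoint three-site chains of spins. Let $\pi_i$ project onto total spin $\frac12$ on chain $i$, and put $N=\sum_i\pi_i$.

**Lemma 1.** $\langle G|2^{-N}|G\rangle\le e^{-m/6}$.

*Proof.* Measure energy in units of $J$, and let $E_0$ be the ground-state energy. In the Marshall basis, $H_J$ has nonpositive off-diagonal elements [10]. Reversing some of their signs cannot lower the ground-state energy. For any set $\mathcal B$ of bonds, therefore,

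$$H_J-E_0\ge2\sum_{\mathcal B}(S^x_iS^x_j+S^y_iS^y_j).$$

Averaging over the three spin axes turns the right side into $\frac43\sum_{\mathcal B}\mathbf S_i\cdot\mathbf S_j$. The two bonds of chain $i$ sum to at least $\frac12-\frac32\pi_i$. Hence

$$H_J-E_0\ge\tfrac23m-2N.\tag{4}$$

We now use exponential tilting. Let $\xi$ be the normalized vector $e^{-sN/2}G$. It is an eigenvector of $e^{-sN/2}H_Je^{sN/2}$ with eigenvalue $E_0$, so

$$E_0=\big\langle\cosh(\tfrac s2\,\mathrm{ad}_N)H_J\big\rangle_\xi .$$

Bonds inside a chain commute with $N$. Any other bond equals half a transposition plus a constant. If it touches $r\le2$ chains, it contributes at most $\frac12[\cosh(rs/2)-1]\le\frac r4(\cosh s-1)$ to $\langle H_J-E_0\rangle_\xi$. At most eight bonds leave each chain, so $\langle H_J-E_0\rangle_\xi\le2m(\cosh s-1)$. With Eq. (4),

$$-\frac{d}{ds}\ln\langle e^{-sN}\rangle_G=\langle N\rangle_\xi\ge m\left(\tfrac43-\cosh s\right).$$

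Integrate from $0$ to $\ln2$ and use $\frac43\ln2-\frac34>\frac16$. ∎

**(III.2) Summing the strings.** The spin state with the hole at $\mathbf R$ is

$$\sum_\gamma\frac{(-i\tau)^{|\gamma|}}{|\gamma|!}\,U_\gamma G,$$

where $\gamma$ runs over paths from $\mathbf 0$ to $\mathbf R$ and $U_\gamma$ is the product of the hops. Its squared norm is $n$.

For $b=0$, the straight path has weight $\tau^a/a!$. All paths together have weight at most $I_a(2\tau)I_0(2\tau)\le e^{3\tau^2/2}\tau^a/a!$. Thus $\sqrt n\ge(2-e^{3/8})\tau^a/a!\ge\sqrt{n_0}/2$, which proves (i).

For (ii), put $L=a+b$. Each step moves the layer index $x+y$ forward or backward by one. Call an even $\ell\in[0,L-2]$ *clean* if the path crosses each of the gaps $(\ell,\ell+1)$ and $(\ell+1,\ell+2)$ exactly once. These two crossings are then consecutive steps, and no earlier step touches a layer above $\ell$. A path with $r$ backward steps has at least $(L-1)/2-r$ clean pairs.

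Suppose that $m(\gamma)$ clean pairs consist of one $x$ step and one $y$ step. Exchanging the two steps of such a pair multiplies $U_\gamma$ on the right by a cyclic permutation $C_i$ of a three-site chain in layers $\ell+1$ and $\ell+2$. These chains are disjoint. The $2^m$ paths related by such exchanges therefore sum to $U_\gamma\prod_i(1+C_i)$.

Now $C_i=1$ on total spin $\frac32$, and $C_i$ has eigenvalues $e^{\pm2\pi i/3}$ on total spin $\frac12$. By Lemma 1,

$$\Big\|\prod_i\frac{1+C_i}2\,G\Big\|=\langle4^{-N}\rangle_G^{1/2}\le e^{-m/12}.$$

It follows that $\sqrt n\le\sum_\gamma e^{-m(\gamma)/12}\,\tau^{|\gamma|}/|\gamma|!$.

Give the steps $\pm\hat x$ and $\pm\hat y$ the weights $\alpha^{\pm1}$ and $\beta^{\pm1}$, with $\alpha=a/L$ and $\beta=b/L$. Every path to $\mathbf R$ has weight $\alpha^a\beta^b$. There are $\binom{L+2r}{r}$ forward/backward patterns with $r$ backward steps. For each pattern we sum freely over step directions. A backward step gives $1/\alpha\beta$, a clean pair gives

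$$\kappa=1-2(1-e^{-1/12})\alpha\beta\ge0.96,$$

and any other forward step gives 1. Since $L\alpha\beta=d$,

$$\alpha^a\beta^b\sqrt n\le\sum_r\frac{\tau^{L+2r}\,\kappa^{(L-1)/2-r}}{r!\,(L+r)!\,(\alpha\beta)^r}\le\frac{\tau^L}{L!}\,\kappa^{(L-1)/2}e^{\tau^2/\kappa d}.$$

We have $\kappa^L\le e^{-d/7}$, and the standard binomial bound [11] gives $\alpha^{-a}\beta^{-b}\le\sqrt{8d}\binom La$. The alternating Bessel series gives $\sqrt{n_0}\ge(1-\tau^2/d)\,\tau^L/(a!\,b!)$. So $n/n_0\le(32e^{1/\kappa}/\kappa)\,d\,e^{-d/7}$, and the constant is below 100. This proves Theorem 1.

## IV. Holon strings in the paramagnetic background

We argue by contradiction. Stationarity forces a ballistic holon to leave any finite patch of spins with the velocity it had on arrival. In a wide ferromagnetic patch, however, a bare holon remembers only its momentum, and the string it leaves at the entrance spreads that momentum over all directions. The strategy is in the spirit of Kotani's theory of one-dimensional random potentials, where extended states must be reflectionless [12].

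**(IV.1) Traces and the asymptotic velocity.** We treat a thermal ensemble of wave functions as one operator, with columns labelled by initial configurations. Let $\mathcal N$ be the von Neumann algebra of the spins in the product state $\omega$ of Theorem 2. On $B(\ell^2(\mathbb Z^2))\otimes\mathcal N$ put $\mathrm{Tr}\,B=\sum_{\mathbf x}\omega(\langle\mathbf x|B|\mathbf x\rangle)$. The physical subspace, where the placeholder is up, is invariant under $H$.

We will add auxiliary spins of two kinds. Thermal ones are included in $\mathcal N$. For those prepared in a pure product vector $\Omega$, we use the ordinary trace weighted by $[p/(1-p)]^{N_\downarrow}$, where $N_\downarrow$ is the excess of down spins over $\Omega$.

All down spins then have the same weight. So $\mathrm{Tr}$ is a semifinite trace on operators conserving total $S^z$, as all our operators do. Cyclicity and the Hölder inequalities hold as usual. The same is true of the trace per site $\mathrm{Tr}_0$ on translation-invariant operators, and of the trace per unit length on operators invariant along one direction.

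Let $\mathbf X$ be the position of the hole and $\mathbf j=i[H,\mathbf X]$. By von Neumann's ergodic theorem in $L^2(\mathrm{Tr}_0)$,

$$\frac{\mathbf X(\tau)-\mathbf X}{\tau}=\frac1\tau\int_0^\tau\mathbf j(u)\,du\longrightarrow\mathbf V,$$

with the *same* limit for $\tau\to+\infty$ and $\tau\to-\infty$. The limit commutes with $H$. The averages are bounded, so they converge strongly. Since $\mathbf X/\tau\to0$ on a core, $e^{i\mathbf k\cdot\mathbf X(\tau)/\tau}\to e^{i\mathbf k\cdot\mathbf V}$ strongly. Hence the components of $\mathbf V$ commute, and for bounded continuous $g$,

$$g(\mathbf X(\tau)/\tau)\to g(\mathbf V)\quad\text{strongly as }\tau\to\pm\infty.\tag{5}$$

Theorem 2 says that $\mathbf V=0$ on the physical subspace. Suppose it is not. By square symmetry, its joint spectrum contains a point $\mathbf v\ne0$ with $v_x\ge v_y\ge0$. Define layers by

$$\ell=x+\theta y,\qquad\theta=0\text{ if }v_y>0,\qquad\theta=1\text{ if }v_y=0.$$

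The lattice reflection preserving $\ell$ is $y\to-y$ or $x\leftrightarrow y$, respectively, and it moves $\mathbf v$. Choose a small closed disc $\Gamma$ about $\mathbf v$, disjoint from its mirror image $\Gamma'$, on which $v_x+\theta v_y>0$. Let $Q\neq0$ be the projection $1_\Gamma(\mathbf V)$ restricted to the physical subspace.

We label sites by $(\ell,y)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\mathrm{Tr}_\parallel B=\mathrm{Tr}(1_{y=0}B)$, the trace per unit length along the layers.

The free Hamiltonian $H_0$ has dispersion $\varepsilon(q,k)=2\cos q+2\cos(\theta q+k)$, with $(q,k)$ conjugate to $(\ell,y)$. Its normal velocity is $v=\partial_q\varepsilon$. Call $(E,k)$ *open* if $E=\varepsilon(q,k)$ for a $q$ with $v>0$; this $q$ is unique. The largest normal velocity at energy $E$, written $v_{\max}(E)$, is continuous and positive on $(-4,4)$.

**(IV.2) Ballistic wave packets.** Following Kato [13], call $\Psi$ *smooth* for $H$ if $\|\Psi\|_2<\infty$ and $\psi(\tau)=e^{-iH\tau}\Psi$ obeys $\int_{\mathbb R}\psi\psi^*d\tau\le\frac12$. Smoothness implies

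$$\int\|B\psi(\tau)\|_2^2\,d\tau\le\tfrac12\|B\|_2^2.\tag{6}$$

**Lemma 2.** *There is a smooth $\Psi=Q\Psi\neq0$ with $\|\Psi\|\le1$.*

*Proof.* Let $P$ project on layers 0 and 1, and put $Z(\tau)=e^{-iH\tau-P\tau}$. Differentiating $ZZ^*$ gives

$$\int_0^\infty ZPZ^*\,d\tau\le\tfrac12.\tag{7}$$

Let $\Lambda$ be a weak\* limit point of $T^{-1}\int_0^Te^{iH\tau}Z(\tau)d\tau$ as $T\to\infty$. Then $e^{-iHu}\Lambda=\Lambda Z(u)$ for $u\ge0$. Put $\Psi=Q\Lambda P$. Equation (7) gives the smoothness bound on $[0,\infty)$, and conjugation by $e^{iHu}$ extends it to the whole line. It remains to show that $\Psi\ne0$.

Put $g(\tau)=\|QZ(\tau)P\|_2$ and $\Theta=1_{\ell\ge1}$. Duhamel's formula gives $\|Q(Z(T)-e^{-iHT})\|_1\le\|P\|_2\int_0^Tg$. Also,

$$\partial_\tau(Z\Theta Z^*)=-Z\big(i[H,\Theta]+2P\Theta\big)Z^*,$$

and the bracket is supported in $P$. Since $g$ is bounded, these facts give

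$$\big\|Q\big(e^{-iHT}\Theta e^{iHT}-\Theta\big)Q\big\|_1\le\text{const}\int_0^Tg .$$

The operator on the left has trace $-T\,\mathrm{Tr}_\parallel(Q\,i[H,\Theta])$. By translation invariance this equals $-T\,\mathrm{Tr}_0\,Q(V_x+\theta V_y)$, which is nonzero. So the mean of $g^2$ over $[0,T]$ is bounded below, uniformly in $T$.

On the other hand, for $\tau\ge s$, Duhamel's formula gives

$$g(\tau)^2=\big\langle e^{iHs}Z(s)P,\,Qe^{iH\tau}Z(\tau)P\big\rangle-\int_s^\tau\big\langle PZ(u)P,\,Pe^{iH(\tau-u)}QZ(\tau)P\big\rangle du .$$

If $\Psi=0$, the mean of the first term tends to zero along the sequence defining $\Lambda$. For $\tau\le T$ the second term is at most

$$\Big(\int_s^\infty\|PZ(u)P\|_2^2\,du\Big)^{1/2}\Big(\int_0^T\|Pe^{iHu}QZ(\tau)P\|_2^2\,du\Big)^{1/2}.$$

By Eq. (7), the last integral has mean at most $\frac12\mathrm{Tr}_\parallel P$ over $\tau\in[0,T]$, and the first tends to zero as $s\to\infty$. This contradicts the lower bound. ∎

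A smooth $\Psi$ has no component in the point spectrum. Multiplying by a spectral projection, we may assume that its energies lie in a short closed interval $\Delta\subset(-4,4)$. We take $\Delta$ so short that, for some $v_*>0$,

$$0.9v_*<v_{\max}(E)<1.1v_*\quad\text{on an open interval }\Delta'\supset\Delta.\tag{8}$$

By Eq. (5), $\psi(\tau)$ comes from $\ell=-\infty$ and goes to $\ell=+\infty$.

We need to send this packet into modified backgrounds. The tool is Pearson's theorem [14], whose semifinite version is in Ref. [15]. We repeat the argument because we need its error bound. It applies with either $\mathrm{Tr}$ or $\mathrm{Tr}_\parallel$.

**Lemma 3.** *Let $\tilde H$ be bounded and self-adjoint, and let $\|K\|\le1$. Suppose that $\Xi=\tilde HK-KH$ satisfies $\Xi=\Xi P$ for a projection $P$ of finite trace. Put $\mathcal W(\tau)=e^{i\tilde H\tau}Ke^{-iH\tau}$. For smooth $\Psi$, the limits $\Phi^\pm=\lim_{\tau\to\pm\infty}\mathcal W(\tau)\Psi$ exist, and*

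$$\|\Phi^\pm-\mathcal W(\pm s)\Psi\|_2^2\le6\,\|\Xi\|_2\Big(\int_{|\tau|>s}\|P\psi(\tau)\|_2^2\,d\tau\Big)^{1/2}.\tag{9}$$

*The limits are smooth for $\tilde H$, and their energy support lies in that of $\Psi$.*

*Proof.* Let $D=\mathcal W(s')-\mathcal W(s)$ with $s'>s$. The function

$$\|D\psi(u)\|_2^2=\|(\mathcal W(s'+u)-\mathcal W(s+u))\Psi\|_2^2$$

tends to zero as $u\to\infty$, because $P\psi$ is square integrable. Its derivative is a sum of two terms

$$\pm2\,\mathrm{Im}\big\langle\Xi^*e^{-i\tilde Hr}D\psi(u),\,P\psi(r+u)\big\rangle,\qquad r=s,s'.$$

Integrate over $u\ge0$, and apply Cauchy–Schwarz and Eq. (6) with $\|D\|\le2$. This bounds $\|D\Psi\|_2^2$ by the right side of Eq. (9). Negative times are treated in the same way. The last claims follow from $e^{-i\tilde Hu}\Phi^\pm=\lim\mathcal W(\tau)\psi(u)$. ∎

**(IV.3) A slab cannot deflect a ballistic holon.** Give each site of the slab $1\le\ell\le W$ an auxiliary spin. Those in layers 1 and $W$ are thermal. The rest start in the all-up vector $\Omega$. Let $H_W$ be the hopping (1) with the auxiliary spins taking the place of the original spins in the slab. The replaced spins remain as inert spectators.

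Let $\Phi_W$ be the limit $\Phi^-$ for $\tilde H=H_W$ and $K=1_{\ell\le0}\otimes\Omega$. Since the packet comes from $\ell=-\infty$, the choice $K=1_{\ell\notin[1,W]}\otimes\Omega$ gives the same limit.

Write $B'$ for the image of an operator $B$ under three operations combined: the reflection preserving $\ell$, the inversion $(\ell,y)\to(W+1-\ell,-y)$, and complex conjugation. This map preserves $H$ and $H_W$, reverses time, and takes velocities in $\Gamma$ to $\Gamma'$. Thus $\Phi_W'$ leaves the far side of the slab with velocity in $\Gamma'$.

**Lemma 4.** $(\Phi_W')^*e^{-iH_W\tau}\Phi_W=0$ *for all $\tau$.*

*Proof.* First replace the spins only in the finite box $1\le\ell\le W$, $|y|\le Y$. Let $K$ project the hole outside this box and attach $\Omega$. Apply Lemma 3, with the full trace, to the smooth operators $\Psi1_Y$ and $\Psi'1_Y$, where $1_Y=1_{|y|\le Y}$.

Swapping the finitely many auxiliary spins with the original ones turns the box Hamiltonian $H_{W,Y}$ into $H$, and it commutes with $\mathbf X$. So Eq. (5) holds in the box system, with one conserved velocity for both directions of time. The incoming state has this velocity in $\Gamma$ and the outgoing state has it in $\Gamma'$. Their ranges are therefore orthogonal at all times.

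Put $O_Y(s)=\mathcal W(s)^*e^{-iH_{W,Y}\tau}\mathcal W(-s)$. At fixed $W$, we have $\mathrm{Tr}\,\Xi^*\Xi=O(Y)$. The integral in Eq. (9) is at most $(2Y+1)\int_{|u|>s}\|1_{0\le\ell\le W+1}\psi(u)\|_2^2du$, and likewise for $\Psi'$. Hence

$$\frac1{2Y+1}\,\mathrm{Tr}\,\big|1_Y\Psi'^*O_Y(s)\Psi1_Y\big|^2\le\delta(s),$$

where $\delta(s)\to0$ as $s\to\infty$, independently of $Y$.

The left side is an average over columns $y_0\in[-Y,Y]$. Translate $y_0$ to 0. When $Y-|y_0|\to\infty$ at fixed $s$, the translated $1_Y$ and $O_Y(s)$ converge strongly to 1 and to the slab operator $O(s)$. Thus $\|\Psi'^*O(s)\Psi\|_2^2\le\delta(s)$. Now let $s\to\infty$. ∎

**(IV.4) The string spreads the momentum.** Let $H_\infty$ be the half-plane version of $H_W$. Its auxiliary spins are thermal in layer 1 and start up in all layers $\ell\ge2$. Let $\Phi$ be the corresponding incoming state.

**Lemma 5.** *There is a free wave $f$, smooth for $H_0$ and supported on $v>0$, such that*

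$$\big\|1_{\ell\ge3}\langle\Omega|e^{-iH_\infty\tau}\Phi-e^{-iH_0\tau}f\big\|_2\to0\qquad(\tau\to\infty).\tag{10}$$

*There is also a set $S\subset\Delta$ of positive measure such that the momentum density of $f$ is positive at almost every $(q,k)$ with $v>0$ and $\varepsilon\in S$.*

*Proof. Step 1: the outgoing wave.* In layers $\ell\ge3$, the component $\langle\Omega|e^{-iH_\infty\tau}\Phi$ obeys the free Schrödinger equation and vanishes as $\tau\to-\infty$. Its boundary value $u_2(\tau)$ in layer 2 is square integrable in time, by Eq. (6).

For each $k$ this is a uniform half-chain driven at its end. Expanding Duhamel's formula in sine waves and using Plancherel's theorem gives Eq. (10). At an open $(E,k)$, the amplitude of $f$ is a nonzero multiple of the Fourier transform $\hat u_2(E,k)$. Smoothness passes from $\Phi$ to $f$ through Eq. (10). It remains to show that $\hat u_2\neq0$.

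*Step 2: a source in layer 0.* For the rest of this proof we purify layer 1. Each of its spins gets an inert partner, in the pair state $\sqrt{1-p}\,|{\uparrow\uparrow}\rangle+\sqrt p\,|{\downarrow\downarrow}\rangle$, and down partners count negatively in $N_\downarrow$. This changes no norm. All auxiliary spins now start in one product vector $\tilde\Omega$. Let $\Pi$ project on physical states with the hole in layer 0 and the auxiliary spins in $\tilde\Omega$. It has finite trace per unit length.

Apply Lemma 3 to $H$ restricted to $\ell\le-1$ by a hard wall. This gives a solution $\psi_-(\tau)$ with the same past asymptotics as $\psi$. The difference $w=e^{-iH_\infty\tau}\Phi-\psi_-\otimes\tilde\Omega$ vanishes as $\tau\to-\infty$ and satisfies

$$(i\partial_\tau-H_\infty+i\Pi)\,w=\rho,\qquad\rho=(1_{\ell=0}H\psi_-)\otimes\tilde\Omega+i\Pi w.\tag{11}$$

Here $\rho=\Pi\rho$, and $\rho$ is square integrable in time by Eq. (6).

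If $\rho=0$, then $w=0$, because the damped evolution is a contraction. Then $1_{\ell=0}H\psi_-=0$. So $\psi_-$ solves the Schrödinger equation for $H$ and equals $\psi$. This is impossible, since $\psi$ goes to $\ell=+\infty$. Hence $S=\{E:\hat\rho(E)\ne0\}\subset\Delta$ has positive measure.

*Step 3: the mark left by the string.* Say that site $(1,y)$ is *marked* if its spin is up and its partner is down. This state is orthogonal to the initial pair state, so it certifies that the hole has visited the site.

Let $M_d$ select the component with the hole at $(2,y+d)$, a mark at $(1,y)$, and all other auxiliary spins as in $\tilde\Omega$. It retains $y$ as the position label. Define

$$F(z,k)=\sum_de^{-ikd}M_d\,(H_\infty-i\Pi-z)^{-1}\Pi .$$

We have $M_d(H_\infty-i\Pi)^m\Pi=0$ for $m<|d|$, because after the last $\Pi$ the hole must make the mark and then travel the distance $|d|$. The exponential series then gives $\sum_d\|M_de^{-i(H_\infty-i\Pi)\tau}\Pi\|=O(1+\tau)$ for $\tau\geq0$. So $F$ is norm analytic on the connected domain $\mathcal U=\{\mathrm{Im}\,z>0\}\cup\{|z|>5\}$.

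At large $z$ the strings of two hops dominate:

$$-z^3F(z,k)\to\sqrt p\,(1+\theta e^{-ik})(T_0+\theta T_1),\qquad T_j=\sum_y|y+j\rangle\langle y|\,S^-_{(0,y)}.\tag{12}$$

Each $T_j$ is an isometry on the range of $\Pi$. Thus $|T_0+\theta T_1|^2\ge|1+\theta C|^2$, with $C=T_0^*T_1$. The contraction $C$ raises $y$ by one, so $\mathrm{Tr}_\parallel C^m=0$ for $m\ge1$. The logarithmic series gives $\mathrm{Tr}_\parallel\ln|1+rC|=0$ for $0\le r<1$. Upper semicontinuity at $r=1$ then gives

$$\mathrm{Tr}_\parallel\ln|T_0+\theta T_1|\ge0.\tag{13}$$

Logarithms are taken on the range of $\Pi$. Equation (13) bounds a Fuglede–Kadison determinant [16].

*Step 4: from large $z$ to real energies.* Fix a compact rectangle $\Delta_1\times I$ of open pairs $(E,k)$. For $\theta=1$ it avoids $k=\pi$. Put

$$h_\mu(z)=\int_Idk\;\mathrm{Tr}_\parallel\ln(F^*F+\mu).$$

For $\mu>0$ this is subharmonic, as in Brown's theory [16], since $\partial_z\partial_{\bar z}$ of the integrand is

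$$\mu\,\mathrm{Tr}_\parallel\big[(F^*F+\mu)^{-1}(\partial_zF)^*(FF^*+\mu)^{-1}\partial_zF\big]\ge0 .$$

The decreasing limit $h_0$ is therefore subharmonic on $\mathcal U$ or identically $-\infty$. The same reasoning applies to $z^3F$ near $z=\infty$, where the value is finite by Eqs. (12) and (13). So $h_0\not\equiv-\infty$.

Next we bound $F$ near the real axis. Let $u=(H_\infty-i\Pi-z)^{-1}\Pi$ and $\eta=\mathrm{Im}\,z>0$. The imaginary part of the resolvent equation gives

$$\eta\|u\|_2^2\le\|\Pi\|_2\|\Pi u\|_2-\|\Pi u\|_2^2\le\tfrac14\|\Pi\|_2^2 .$$

Consider the component of $u$ with momentum $k$ and all auxiliary spins in layers $\ell\ge2$ up. For $\ell\ge2$ it is proportional to $\zeta^\ell$, the decaying free solution. Above $\Delta_1\times I$ we have $1-|\zeta|=O(\eta)$. Summing the geometric series shows that $\int_I\|F(z,k)\|_2^2dk$ is bounded on the upper half-disc with diameter $\Delta_1$.

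Thus $F$ is a bounded analytic function with values in a Hilbert space, and it has boundary values $F(E,\cdot)$ in norm for almost every $E$. Each $h_\mu$ is bounded and is continuous in that norm. It is therefore at most the harmonic extension of its boundary values.

Suppose $F(E,k)$ had a kernel on a set of positive measure. Letting $\mu\downarrow0$ would give $h_0=-\infty$ on the half-disc, and hence on $\mathcal U$. This is a contradiction. Countably many rectangles cover the open pairs, so $F(E,k)$ is injective for almost every open $(E,k)$.

*Step 5: conclusion.* By Eq. (11), the marked component of $\hat u_2(E,k)$ is $-F(E,k)\hat\rho(E)$, up to a phase on the label $y$. For a source of compact support in time, this follows by Laplace transformation. The general case follows by truncating $\rho$, since the bound (7) for $H_\infty$ and $\Pi$ makes the truncated solutions converge uniformly in time. By injectivity, $F\hat\rho\neq0$ for almost every open $(E,k)$ with $E\in S$. ∎

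**(IV.5) Crossing a wide slab.** We now show that Lemmas 4 and 5 are incompatible. Let $W\to\infty$ and put $T=3W/4v_*$.

*A speed limit.* Let $j=i[H_\infty,\ell]$. In any state, $\langle H_\infty\rangle=2\,\mathrm{Re}(a_x+a_y)$ and $\langle j\rangle=2\,\mathrm{Im}(a_x+\theta a_y)$, where $a_x$ and $a_y$ are the expectations of the two unitary hops. Raising their imaginary parts until $|a_x|=|a_y|=1$ gives the values of a plane wave. Hence $\langle j\rangle\le v_{\max}(\langle H_\infty\rangle)$. By Eq. (8), $j\le c:=1.1v_*$ on the spectral subspace of $\Delta'$.

We use a standard propagation observable [17]. Let $g$ rise from 0 to 1 on $[0.01,0.02]$, with $\sqrt{g'}$ smooth, and evaluate it at $(\ell-c\tau)/W$. In the state $e^{-iH_\infty\tau}\Phi$,

$$\frac d{d\tau}\langle g\rangle=\frac1W\big\langle\sqrt{g'}\,(j-c)\sqrt{g'}\big\rangle+O(W^{-2})\le O(W^{-2}).$$

In the last step we inserted a smooth energy cutoff, equal to 1 on $\Delta$ and supported in $\Delta'$. It commutes with $\sqrt{g'}$ up to $O(1/W)$. Initially $\langle g\rangle=o(1)$, and $cT=0.825W$. Therefore

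$$\sup_{0\le\tau\le T}\big\|1_{\ell\ge0.85W}\,e^{-iH_\infty\tau}\Phi\big\|_2\to0.\tag{14}$$

*Separating the two faces.* Take a smooth cutoff $\chi$ equal to 1 below $0.9$ and to 0 above $0.95$. Let $\chi_W$ multiply by $\chi(\ell/W)$ and contract the auxiliary spins in layers $\ell\ge W$ with the up state. It maps the half-plane system into the slab system, acting trivially on the thermal layer $W$ of the slab.

The operator $H_W\chi_W-\chi_WH_\infty$ has norm $O(1/W)$ and is supported in $\ell\ge0.85W$. For $K=1_{\ell\le0}\otimes\Omega$, the bound (9) is uniform in $W$. Comparing the two systems at fixed $s$ and then letting $s\to\infty$ gives $\|\Phi_W-\chi_W\Phi\|_2\to0$.

Let $\Phi_<$ be $\Phi$ averaged, in the state $\omega$, over the original spins in layers $\ell>W/2$. Then $\|\Phi_<-\Phi\|_2\to0$. These spins are inert under $H_\infty$, so $\Phi_<$ is still smooth, by the Schwarz inequality for conditional expectations. Put $A(\tau)=\chi_We^{-iH_\infty\tau}\Phi_<$. Duhamel's formula and Eq. (14) give

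$$\sup_{0\le\tau\le T}\|e^{-iH_W\tau}\Phi_W-A(\tau)\|_2\to0 .$$

Define $B=\int_0^TAA^*d\tau$. Define $B_W$ in the same way from $e^{-iH_W\tau}\Phi_W$. Both lie between 0 and $\frac12$, and $\|B-B_W\|_1=o(W)$. Lemma 4 gives $\mathrm{Tr}_\parallel(B_W'B_W)=0$. Hence

$$\mathrm{Tr}_\parallel(B'B)=o(W).\tag{15}$$

*Isolating the bare holon.* The operators $B$ and $B'$ involve disjoint sets of thermal spins. In Eq. (15) we may therefore average each separately over all thermal spins. The averaged operators are positive. They also conserve the number of down spins in the polarized layers, because $B$ conserves total $S^z$ and $\omega$ is invariant under rotations about $z$.

Each value of that number thus contributes a nonnegative amount to the trace. Keeping only the all-up sector gives $\mathrm{Tr}_\parallel(b'b)=o(W)$, where $b=\omega(\langle\Omega|B|\Omega\rangle)$ acts on the position of the hole alone.

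Because $b'$ is supported in $\ell\ge0.05W$, we may restrict $b$ to $\ell\ge3$. Symmetrically, we may restrict $b'$ to $\ell\le W-2$. By Eqs. (10) and (14), the restricted $b$ differs by $o(W)$ in trace norm from

$$b_0=\int_0^Te^{-iH_0\tau}\sigma\,e^{iH_0\tau}d\tau\le\tfrac12,\qquad\sigma=\omega(ff^*).$$

We conclude that

$$\mathrm{Tr}_\parallel(b_0'b_0)=o(W).\tag{16}$$

*The free overlap.* At fixed $k$, write $\sigma=\sum_a|f_a\rangle\langle f_a|$. Write the mirror image $\sigma'$ as the translate by $W+1$ layers of $\sum_b|g_b\rangle\langle g_b|$. The functions $f_a(q)$ and $g_b(q)$ do not depend on $W$. Then

$$\mathrm{Tr}_\parallel(b_0'b_0)=\int\frac{dk}{2\pi}\sum_{a,b}\int_0^T\!\!\int_0^T|\alpha_{ab}(\tau_1+\tau_2)|^2\,d\tau_1d\tau_2,$$

$$\alpha_{ab}(\tau)=\int\frac{dq}{2\pi}\,e^{iq(W+1)-i\varepsilon\tau}\,\overline{g_b}f_a .$$

The mirror map sends $(E,k)$ to $(E,-k)$. By Lemma 5, both $\sum_a|f_a|^2$ and $\sum_b|g_b|^2$ are positive almost everywhere on $\{v>0,\ \varepsilon\in S\}$. By Eq. (8), this set meets $\{0.9v_*<v<1.1v_*\}$ in positive measure. So for a set of $k$ of positive measure there are indices $a,b$ and a smooth function $\varphi(q)$, compactly supported in this velocity range, with $\int\overline{g_b}f_a\varphi\,dq\ne0$.

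Put $\gamma(\tau)=\int e^{-iq(W+1)+i\varepsilon\tau}\,v\varphi\,dq$. Since $\varepsilon$ is one-to-one on $v>0$, Fourier inversion gives

$$\int\alpha_{ab}\,\gamma\,d\tau=\int\overline{g_b}f_a\varphi\,dq\neq0 .$$

The $L^2$ norm of $\gamma$ does not depend on $W$. Integration by parts shows that its $L^1$ norm outside the window $[0.9W/v_*,\,1.2W/v_*]$ tends to zero. As $\alpha_{ab}$ is bounded, Cauchy–Schwarz shows that the integral of $|\alpha_{ab}|^2$ over the window stays bounded away from zero.

Every $\tau$ in the window equals $\tau_1+\tau_2$ for a range of $\tau_1$ of length at least $0.3W/v_*$. Fatou's lemma now gives

$$\liminf_{W\to\infty}W^{-1}\,\mathrm{Tr}_\parallel(b_0'b_0)>0,$$

contradicting Eq. (16). Hence $\mathbf V=0$ on the physical subspace, and Theorem 2 is proved.

## V. Conclusion

In the Heisenberg ground state, string interference produces an anisotropy that is exponential in the distance, on a lattice of any size. In a paramagnet, the strings remove ballistic motion altogether, with or without the Marshall phase.

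The operator identity $\mathbf V=0$ has two further consequences. First, the single-hole Drude weight at inverse temperature $\beta$, defined by the long-time average of the current autocorrelation, is proportional to $\mathrm{Tr}_0(e^{-\beta H}V_x^2)$ on the physical subspace. It therefore vanishes in the $U=\infty$ model at every nonzero temperature and every finite Zeeman field, in contrast to one dimension [9]. Second, Eq. (3) persists if the spins in a finite region are prepared in any other state, such as an AF island, since that ensemble is bounded by a multiple of $\omega$.

Both theorems neglect spin exchange during the evolution. The constants in Eq. (2) are not optimized, and that bound improves on $n_0$ only for $d$ above about 60. Theorem 2 gives no rate, so it does not establish diffusion. It also does not cover the infinite AF ground state, which is not stationary under the hopping.
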